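\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the maximal order of the iterated divisor function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Buttkewitz, Elsholtz, Ford and
Schlage-Puchta for the maximal order of $\log d(d(n))$, where $d$ is the divisor function.
The proof also removes a factor $\log\log\log x$ from their error term.
\end{abstract}

\maketitle

\section{Introduction}

Write $d(n)$ for the number of divisors of $n$, and $\log_k$ for the $k$-fold iterated
logarithm. By a theorem of Wigert \cite{Wigert}, the largest value of $\log d(n)$ for
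$n\le x$ is asymptotic to $(\log 2)\log x/\log_2 x$. The corresponding question for
\[
 m_2(x):=\max_{n\le x}\log d(d(n))
\]
goes back to Ramanujan \cite{Ramanujan}, who obtained
$m_2(x)\ge(\sqrt2\log 4+o(1))\sqrt{\log x}/\log_2 x$ from the integers
\begin{equation}\label{Rama}
 \prod_{p\le T}p^{p-1}.
\end{equation}
Upper bounds were given by Erd\H{o}s and K\'atai \cite{EK}, by Erd\H{o}s and Ivi\'c
\cite{EI}, and by Smati \cite{Smati}. Finally, Buttkewitz, Elsholtz, Ford and
Schlage-Puchta \cite[Theorem 1]{BEFS} proved the formula below, with
$O(\log_3x/\log_2x)$ in place of $O(1/\log_2 x)$.

\begin{thm}\label{m2}
For large $x$,
\[
 m_2(x)=\frac{\sqrt{\log x}}{\log_2x}\left(c+O\pfrac{1}{\log_2x}\right),
 \qquad
 c=\Bigg(8\sum_{j=1}^\infty\log^2(1+1/j)\Bigg)^{1/2}.
\]
\end{thm}

Most of the work in \cite{BEFS} lies in the upper bound. It uses the structure of the
least integer with a given number of divisors, a factorization of $d(n)$ according to the
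size of its exponents, and a Cauchy--Schwarz inequality for each of the two factors. One
factor also requires a division into cases and a bound for $d(m)$ in terms of $\omega(m)$,
the number of distinct primes dividing $m$. Elsholtz, Technau and Technau \cite{ETT}
extended that method to a class of multiplicative functions, with the same error term.

Our proof needs none of these steps. For a parameter $T$ of order $\sqrt{\log x}$, we use
the completely additive function $f$ defined on primes by
\begin{equation}\label{f}
 f(q)=\min(q-1,T).
\end{equation}
Unlike $\log d(d(n))$, both $f(d(n))$ and $T\log d(m)-f(m)$ are additive functions, so each
can be bounded one prime at a time. Adding the two bounds, with $m=d(n)$, gives the upper
bound in Theorem \ref{m2}. An integer that maximizes the second function gives the lower
bound.

The same argument handles $w(x):=\max_{n\le x}\omega(d(n))$.

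\begin{thm}\label{wn}
For large $x$,
\[
 w(x)=\frac{\sqrt{\log x}}{\log_2x}\left(\sqrt8+O\pfrac1{\log_2x}\right).
\]
\end{thm}

The order of $w(x)$ is due to Smati \cite{Smati}. The asymptotic formula, again with an
extra factor $\log_3x$ in the error term, is \cite[Theorem 2]{BEFS}.

Several of our ingredients are borrowed. Maximizing $\log d(m)$ minus an additive penalty is
Ramanujan's method of superior highly composite numbers \cite{Ramanujan}. A penalty close
to ours, the sum of the prime power components of $m$, is used by Nicolas and his coauthors
for Landau's function; see \cite{DNZ}. The identity \eqref{logd} and the shape of the
extremal value of $d(n)$ are in \cite{BEFS}. So is the inequality
$\sum_{q\mid a+1}(q-1)\le a$, which is applied there to the exponents of the large primes
of $n$ in order to bound $w(x)$. Lemma \ref{fdn} refines that step: the truncation in
\eqref{f} lets us treat all primes of $n$ together. Lastly, the integer $n_T$ below is the
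standard candidate for the least integer with a prescribed number of divisors; see
\cite{Grost}.

\section{The lower bound in Theorem \ref{m2}}

{\bf Notation and prime number estimates.}
The letters $p,q$ stand for primes, and $p_i$ is the $i$th prime. The real number $T$ is
always large, and implied constants are absolute. The only result we quote is the prime
number theorem in the form $\pi(y)=y/\log y+O(y/\log^2y)$ for $y\ge2$. It gives
$p_i\ll i\log 2i$ and
\begin{equation}\label{cheb}
 \sum_{p\le T}\log\frac Tp=\int_2^T\frac{\pi(u)}{u}\,du\ll\frac T{\log T}.
\end{equation}
With partial summation, it also shows that each of the functions
\[
 F_1(y)=y\,\pi(y+1),\qquad F_2(y)=2\sum_{q\le y+1}(q-1)
\]
satisfies
\begin{equation}\label{F}
 F_k(y)=\frac{y^2}{\log y}+O\pfrac{y^2}{\log^2y}\qquad(y\ge2).
\end{equation}
Since $\pi(y+1)\le y$, we have $0\le F_k(y)\le2y^2$ for all $y>0$.

Put $\lambda_j=\log(1+1/j)$ and $\sigma=\sum_{j\ge1}\lambda_j^2=c^2/8$. Then
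$1/(2j)\le\lambda_j\le1/j$, so $\sigma<2$. As $\lambda_1+\cdots+\lambda_a=\log(a+1)$,
\begin{equation}\label{logd}
 \log d(m)=\sum_{q^j\mid m}\lambda_j,
\end{equation}
where the sum runs over primes $q$ and integers $j\ge1$. Likewise
$f(m)=\sum_{q^j\mid m}f(q)$. Define
\[
 N=\prod_{j\ge1}\ \prod_{q\le T\lambda_j+1}q.
\]
Because $\lambda_j$ decreases to $0$, the product is finite, and
\begin{equation}\label{N}
 q^j\mid N\iff q-1\le T\lambda_j.
\end{equation}
In particular, a prime $q$ dividing $N$ has $q\le T$ and $f(q)=q-1$, and its exponent in
$N$ is at most $T/(q-1)$.

\begin{lem}\label{size}
We have
\[
 \log d(N)=\frac{\sigma T}{\log T}+O\pfrac{T}{\log^2T},\qquad
 f(N)=\frac{\sigma T^2}{2\log T}+O\pfrac{T^2}{\log^2T}.
\]
\end{lem}

\begin{proof}
By \eqref{logd} and \eqref{N}, $T\log d(N)=\sum_jF_1(T\lambda_j)$ and
$2f(N)=\sum_jF_2(T\lambda_j)$. In either sum, the terms with $j>\sqrt T$ total
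$O(T^{3/2})$. For $j\le\sqrt T$ we have $\log(T\lambda_j)\gg\log T$ and
$\log(T\lambda_j)=\log T+O(\log2j)$, so \eqref{F} gives
\[
 F_k(T\lambda_j)=\frac{T^2\lambda_j^2}{\log T}
 +O\left(\frac{T^2}{\log^2T}\cdot\frac{\log2j}{j^2}\right).
\]
Now sum over $j\le\sqrt T$, using $\sum_{j\le\sqrt T}\lambda_j^2=\sigma+O(T^{-1/2})$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{m2}]
Write $N=q_1\cdots q_r$ with primes $q_1\ge\cdots\ge q_r$, and let
\[
 n_T=p_1^{q_1-1}\cdots p_r^{q_r-1},
\]
so that $d(n_T)=N$. The ordering gives $i(q_i-1)\le f(N)\ll T^2/\log T$. Hence
$p_i\ll i\log T\ll T^2/q_i$, that is, $\log p_i\le\log T+\log(T/q_i)+O(1)$. Multiply by
$q_i-1$ and sum over $i$. Each prime $q$ occurs at most $T/(q-1)$ times among the $q_i$, so
Lemma \ref{size} and \eqref{cheb} yield
\[
 \log n_T\le f(N)\big(\log T+O(1)\big)+T\sum_{q\le T}\log\frac Tq
 \le\frac{\sigma T^2}2+\frac{KT^2}{\log T}
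\]
for an absolute constant $K>0$. Given a large $x$, define $T\ge2$ by
\begin{equation}\label{T}
 \log x=\frac{\sigma T^2}2+\frac{KT^2}{\log T}.
\end{equation}
Then $n_T\le x$, and therefore $m_2(x)\ge\log d(N)$. Also $\log T=\frac12\log_2x+O(1)$ and
$T=\sqrt{(2/\sigma)\log x}\,(1+O(1/\log_2x))$. Since $\sqrt{8\sigma}=c$, Lemma \ref{size}
gives
\begin{equation}\label{dN}
 \log d(N)=\frac{\sqrt{\log x}}{\log_2x}\left(c+O\pfrac1{\log_2x}\right),
\end{equation}
and the lower bound follows.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{m2}}

In the next two lemmas, $T$ is any large number.

\begin{lem}\label{max}
For every positive integer $m$,
\[
 T\log d(m)-f(m)\le T\log d(N)-f(N).
\]
\end{lem}

\begin{proof}
By \eqref{logd}, the left side is $\sum_{q^j\mid m}(T\lambda_j-f(q))$. Since
$\lambda_j<1$, the quantity $T\lambda_j-f(q)$ is nonnegative exactly when
$q-1\le T\lambda_j$, that is, when $q^j\mid N$. So the sum is largest at $m=N$.
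\end{proof}

\begin{lem}\label{fdn}
If $\log n\le T^2$, then
\[
 f(d(n))\le\frac{\log n}{\log T}+O\pfrac{T^2}{\log^2T}.
\]
\end{lem}

\begin{proof}
For every positive integer $m$,
\[
 f(m)\le m-1\qquad\text{and}\qquad f(m)\le\frac{T\log m}{\log T}.
\]
The first inequality holds for primes, and passes to products because
$(u-1)+(v-1)\le uv-1$ for $u,v\ge1$. The second need only be checked for a prime $m=q$. It
is clear if $q\ge T$, and for $q<T$ it holds because $(u-1)/\log u$ increases for $u>1$.

Suppose that $p^a\,\|\,n$. Then $a+1\le T^2/\log2+1\le T^3$, so the two inequalities give
$f(a+1)\le\min(a,3T)$. Consequently
\[
 f(a+1)\log T=f(a+1)\left(\log p+\log\frac Tp\right)
 \le a\log p+3T\max\left(0,\log\frac Tp\right).
\]
Since $f(d(n))=\sum_{p^a\|n}f(a+1)$, summing over $p$ gives
\[
 f(d(n))\log T\le\log n+3T\sum_{p\le T}\log\frac Tp,
\]
and \eqref{cheb} completes the proof.
\end{proof}

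\begin{proof}[Proof of the upper bound in Theorem \ref{m2}]
Let $n\le x$, and take $T$ as in \eqref{T}. As $\sigma<2$, we have $\log n\le T^2$. By
Lemmas \ref{fdn} and \ref{size},
\[
 f(d(n))\le\frac{\sigma T^2}{2\log T}+O\pfrac{T^2}{\log^2T}=f(N)+O\pfrac{T^2}{\log^2T}.
\]
Lemma \ref{max} with $m=d(n)$ now shows that
\[
 \log d(d(n))\le\log d(N)+\frac{f(d(n))-f(N)}T\le\log d(N)+O\pfrac T{\log^2T}.
\]
Here $T/\log^2T\ll\sqrt{\log x}/(\log_2x)^2$, so the theorem follows from \eqref{dN}.
\end{proof}

\section{Proof of Theorem \ref{wn}}

\begin{proof}[Proof of Theorem \ref{wn}]
By \eqref{F}, the logarithm of the integer \eqref{Rama} is at most
\[
 \frac12F_2(T)\log T\le\frac{T^2}2+\frac{K'T^2}{\log T}
\]
for an absolute constant $K'>0$. This time choose $T\ge2$ so that the right side equals
$\log x$. The integer \eqref{Rama} is then at most $x$ and has $\prod_{p\le T}p$ divisors,
so $w(x)\ge\pi(T)$.

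In the other direction, \eqref{f} shows that every positive integer $m$ satisfies
\[
 T\omega(m)-f(m)\le\sum_{q\mid m}(T-f(q))\le\sum_{q\le T+1}\big(T-(q-1)\big)
 =F_1(T)-\frac12F_2(T).
\]
Take $m=d(n)$ with $n\le x$. By Lemma \ref{fdn} and \eqref{F},
\[
 T\omega(d(n))\le\frac{\log x}{\log T}+\frac{T^2}{2\log T}+O\pfrac{T^2}{\log^2T}
 =\frac{T^2}{\log T}+O\pfrac{T^2}{\log^2T}.
\]
Thus $w(x)=T/\log T+O(T/\log^2T)$. It remains to substitute
$\log T=\frac12\log_2x+O(1)$ and $T=\sqrt{2\log x}\,(1+O(1/\log_2x))$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BEFS}
Y.~Buttkewitz, C.~Elsholtz, K.~Ford and J.-C.~Schlage-Puchta,
\emph{A problem of Ramanujan, Erd\H{o}s, and K\'atai on the iterated divisor function},
Int. Math. Res. Not. IMRN 2012, no.~17, 4051--4061. arXiv:1108.1815.

\bibitem{DNZ}
M.~Del\'eglise, J.-L.~Nicolas and P.~Zimmermann,
\emph{Landau's function for one million billions},
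J. Th\'eor. Nombres Bordeaux \textbf{20} (2008), 625--671.

\bibitem{ETT}
C.~Elsholtz, M.~Technau and N.~Technau,
\emph{The maximal order of iterated multiplicative functions},
Mathematika \textbf{65} (2019), 990--1009. arXiv:1709.04799.

\bibitem{EI}
P.~Erd\H{o}s and A.~Ivi\'c,
\emph{On the iterates of the enumerating function of finite abelian groups},
Bull. Acad. Serbe Sci. Arts Cl. Sci. Math. Natur. \textbf{17} (1989), 13--22.

\bibitem{EK}
P.~Erd\H{o}s and I.~K\'atai,
\emph{On the growth of $d_k(n)$},
Fibonacci Quart. \textbf{7} (1969), 267--274.

\bibitem{Grost}
M.~E.~Grost,
\emph{The smallest number with a given number of divisors},
Amer. Math. Monthly \textbf{75} (1968), 725--729.

\bibitem{Ramanujan}
S.~Ramanujan,
\emph{Highly composite numbers},
Proc. London Math. Soc. (2) \textbf{14} (1915), 347--409.

\bibitem{Smati}
A.~Smati,
\emph{Sur un probl\`eme de S.~Ramanujan},
C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 1--4.

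\bibitem{Wigert}
S.~Wigert,
\emph{Sur l'ordre de grandeur du nombre des diviseurs d'un entier},
Ark. Mat. Astr. Fys. \textbf{3} (1907), no.~18, 1--9.

\end{thebibliography}

\end{document}
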